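\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathbb M}

\title{\bf Hadamard's problem for the Dirac equation with variable mass in conformally flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all smooth real or imaginary masses for which the Dirac equation on a conformally flat spacetime of any even dimension obeys Huygens' principle. No symmetry or analyticity is assumed. The masses form two explicit families, built from Wronskians of polynomials and of sines with half-integer frequencies. We also solve the problem for all FLRW spacetimes with an arbitrary complex time-dependent mass.

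\medskip\noindent
{\bf Keywords} Dirac equation $\cdot$ Huygens' principle $\cdot$ FLRW models $\cdot$ mKdV hierarchy $\cdot$ Sylvester--Gallai configurations
\end{abstract}

\section{Introduction. Main results}

A hyperbolic operator obeys {\it Huygens' principle} if its local retarded fundamental solutions are supported on light cones. Hadamard's problem asks for all such operators.

Yagdjian and Galstian \cite{YG} constructed the fundamental solution of the Dirac operator with mass $m/t$ in the four-dimensional Friedmann--Lema\^itre--Robertson--Walker (FLRW) spacetime with scale factor $t^\ell$. Explicit formulas of this kind show that the principle holds for $m=0,\pm i(1-\ell)$ in that model \cite{Y2}, and for $m=0,\pm iH$ in de~Sitter spacetime \cite{Y1}. In four dimensions, W\"unsch \cite{W} showed that a non-zero mass requires constant curvature. In higher dimensions, Chalub and Zubelli \cite{CZ1,CZ2} obtained examples from rational solutions of the mKdV and AKNS hierarchies. To our knowledge, no classification was available in any dimension above four.

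For scalar operators $\Box+u$, classifications are known when $u$ depends on one variable \cite{LS,L} or is homogeneous in two variables \cite{BL,B}. Coxeter groups and locus configurations give further examples in arbitrarily many variables \cite{BV,CFV}. We show that the Dirac operator is more rigid, so that a complete list can be written down.

Let $d=2N+2\ge4$ and $x^2=x_0^2-x_1^2-\dots-x_{d-1}^2$, extended bilinearly to $\C^d$. Let $\gamma(v)^2=v^2$ and $D=\gamma^\mu\partial_\mu$, so that $D^2=\Box$. The Dirac equation with mass $m$ for a metric $e^{2\omega}g$ is equivalent to the one with mass $e^\omega m$ for $g$. On a conformally flat spacetime it is therefore enough to study $iD-m(x)$.

Let $\mathcal E$ be the complex vector space of functions
\[
u(x)=u_0+u'\cdot x+u_\infty x^2,\qquad\text{with}\quad \langle u,u\rangle=u'^2-4u_0u_\infty .
\]
Take $u,v\in\mathcal E$ with $u\neq0$, $\langle u,v\rangle=0$, $\langle v,v\rangle=1$, and an integer $1\le n\le N$. We consider two cases.
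\begin{itemize}
\item[(A)] $\langle u,u\rangle=0$, $r=u$, $\varphi=v/u$, and $\chi(\varphi)$ is a complex polynomial of degree $2n-1$.
\item[(B)] $\langle u,u\rangle=1$, $r\cos\varphi=u$, $r\sin\varphi=v$, and $\chi=\sum_{j=1}^n\sin(\kappa_j\varphi+c_j)$. Here $c_j\in\C$, and the $\kappa_j\in\{\frac12,\frac32,\dots,N-\frac12\}$ are distinct.
\end{itemize}
With $W$ denoting the Wronskian, put
\begin{equation}\label{Q}
Q_\chi=\Big(\log\frac{W(\chi',\chi''',\dots,\chi^{(2n-1)})}{W(\chi,\chi'',\dots,\chi^{(2n-2)})}\Big)' .
\end{equation}

\begin{theorem}\label{T1}
Let $m$ be a smooth function on a connected open subset of $\mathbb R^{1,d-1}$, with $m^2$ real. If $iD-m$ obeys Huygens' principle, then either $m=0$ or
\begin{equation}\label{list}
im=\pm\,Q_\chi(\varphi)/r
\end{equation}
with data {\rm(A)} or {\rm(B)}. Conversely, every function \eqref{list} is rational in $x$, and $iD-m$ obeys Huygens' principle away from its poles.
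\end{theorem}

Thus every such mass is invariant under a complex conformal group with orbits of codimension one. In particular, the scalar Coxeter operators of rank three or more have no analogue here. Family (B) is the counterpart of the Berest--Lutsenko potentials \cite{BL}. For example, $u=ix_1$, $v=ix_2$, $\chi=\sin\frac32\varphi$ give the real static mass
\[
m=\frac{3(x_1^2+x_2^2)}{3x_1^2x_2-x_2^3},
\]
for which the principle holds in every even dimension $d\ge6$.

\begin{theorem}\label{T2}
Consider the $d$-dimensional FLRW spacetime with spatial curvature $K\in\{0,1,-1\}$, smooth scale factor $a(t)$ and conformal time $\eta=\int dt/a$. The Dirac equation with a smooth complex mass $m(t)$ obeys Huygens' principle if and only if $m=0$ or $iam=\pm Q_\chi(\eta)$. Here $\chi$ is as in {\rm(A)} for $K=0$, as in {\rm(B)} for $K=1$, and as in {\rm(B)} with $\sinh$ in place of $\sin$ for $K=-1$.
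\end{theorem}

\begin{corollary}\label{C}
For $K=0$, $a=t^\ell$ with $\ell\ne1$, and mass $m/t$, the principle holds if and only if $m=in(1-\ell)$ with $n\in\mathbb Z$, $|n|\le N$. For $a=e^{Ht}$ and constant mass, the condition is $m=inH$ with the same $n$.
\end{corollary}

The reality of $m^2$ is needed only for the results of Section~\ref{S5} and the passage from smooth to analytic masses. Theorem~\ref{T1} therefore also holds for complex algebraic $m$. We do not prove its necessity part for general complex $m$.

The proof has four steps. In Section~\ref{S3} we treat masses depending on one variable, by the standard methods of Lax matrices and Darboux transformations (cf.\ \cite{AM}). In Section~\ref{S4} we separate the two endpoints of a null segment in the tail of the fundamental solution. In Section~\ref{S5} we deduce that the mass is algebraic on a family of light cones. In Section~\ref{S6} we determine its poles and show, by a lemma of Sylvester--Gallai type, that they lie in one pencil.

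\section{The tail of the fundamental solution}

Put $q=im$, so that $iD-m=i(D+q)$, and let
\[
L=(D+q)(D-q)=\Box-V,\qquad V=q^2+\gamma(\nabla q).
\]
The Hadamard coefficients $U_n(x,y)$ are the smooth solutions of
\begin{equation}\label{tr}
U_0=1,\qquad \big((x-y)\cdot\partial_x+n\big)U_n=LU_{n-1}.
\end{equation}
Let $\Gamma=(x-y)^2$. Inside the light cone, the retarded fundamental solution of $L$ is smooth up to the boundary. It has the expansion $c\sum_jU_{N+j}(-\Gamma/4)^j/j!$ with $c\neq0$, which converges for analytic $q$ \cite{BGP,G}. Applying $D-q$, we see that the tail of $D+q$ has the expansion $c\,\mathcal T$, where
\[
\mathcal T=\sum_{j\ge0}T_{N+j}\frac{(-\Gamma/4)^j}{j!},\qquad T_n=(D-q)U_n-\tfrac12\gamma(x-y)U_{n+1}.
\]
Hence Huygens' principle implies
\begin{equation}\tag{H}
\mathcal T=0\ \text{ as a formal power series in } x-y,\ \text{for every } y.
\end{equation}
For analytic $q$ it is equivalent to (H).

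Condition (H) is a system of polynomial differential equations for $q$. Evaluation at $x$ defines a null vector $X\in\mathcal E^*\cong\mathcal E$. This embeds $\C^d$ in the projective quadric $\M=\{\langle X,X\rangle=0\}$, and we regard $q$ as homogeneous of degree $-1$ in $X$. By conformal covariance, the set of jets satisfying (H) is invariant under $SO_0(2,d)$. By Zariski density it is invariant under $SO(\mathcal E)$. We may therefore use any complex conformal chart.

The trace of $T_N(y,y)=0$ is a Lorentz and scale invariant equation. For constant $q$ one has $U_N=(-q^2)^N/N!$. So the equation has the form
\begin{equation}\label{pde}
q^{2N+1}=\sum_{j=1}^N\mathcal P_j(q),
\end{equation}
where $\mathcal P_j$ is a linear combination of complete metric contractions with $2N+1-2j$ factors $q$ and $2j$ derivatives.

\section{Masses depending on one variable}\label{S3}

\begin{proposition}\label{P1}
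Let $r,\varphi$ be as in {\rm(A)} or {\rm(B)}. Then $q=Q(\varphi)/r$ satisfies {\rm(H)} if and only if $Q=0$ or $Q=\pm Q_\chi$.
\end{proposition}

Here $Q$ is holomorphic, or smooth on a line segment. By Witt's theorem we may assume that $v$ is a unit linear coordinate, and that $u=1$ in case (A), while $u$ is a second unit coordinate in case (B). Put
\[
\Lambda(z)=z^{2N}\ \text{ in case (A)},\qquad \Lambda(z)=\prod_{j=1}^N\big(z^2-(j-\tfrac12)^2\big)\ \text{ in case (B)}.
\]

\subsection{Reduction to a Lax equation}

The functions $q$ and $U_n$ depend only on the coordinates of a non-degenerate $2$-plane. Let $T_n^{(2)}$, $\Gamma_2$ and $G=\sum_{n\ge0}T^{(2)}_n(-\Gamma_2/4)^n/n!$ refer to the two-dimensional operator. If $h$ is the component of $x-y$ normal to the plane, then $T_n=T_n^{(2)}-\frac12\gamma(h)U_{n+1}$ and $\Gamma=\Gamma_2+h^2$. So (H) says that $T^{(2)}_n=U_{n+1}=0$ for all $n\ge N$.

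In the next two paragraphs a prime refers to the point $y$. In case (A), let $\sigma$ be the component of $x-y$ in the plane orthogonal to the $\varphi$-axis. Then $T_n^{(2)}=\sigma A_n+B_n$ and $\Gamma_2=\sigma^2+(\varphi-\varphi')^2$. In case (B), induction in \eqref{tr} gives $U_n=(rr')^{-n}u_n(\varphi,\varphi')$. With $\sigma=\log(r/r')$ we obtain
\[
(rr')^{1/2}G=\sum_{n}\big(e^{\sigma/2}A_n+e^{-\sigma/2}B_n\big)\frac{(\cos(\varphi-\varphi')-\cosh\sigma)^n}{2^nn!}.
\]
In both cases $A_n,B_n$ depend only on $\varphi,\varphi'$, and $A_n=0$ if and only if $U_{n+1}=0$. Every power series in $\sigma$ has a unique expansion of the relevant type. Hence (H) holds exactly when $\Lambda(\partial_\sigma)$ annihilates this series.

By conformal covariance in two dimensions, $(rr')^{1/2}G$ in case (B) is the tail of $\gamma_1\partial_\sigma+\gamma_2\partial_\varphi+Q(\varphi)$, up to spin rotations independent of $\sigma$. In both cases we now let $G$ denote this tail, so that (H) reads $\Lambda(\partial_\sigma)G=0$. Choose
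\[
\gamma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \gamma_2=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad J=\gamma_1\gamma_2,\quad A(\varphi,z)=Jz-Q\gamma_2 .
\]
The Dirac equation in $x$ and its adjoint in $y$ give, for $\hat G=G\gamma_2$,
\[
\partial_\varphi\hat G=A(\varphi,\partial_\sigma)\hat G,\qquad \partial_{\varphi'}\hat G=-\hat G\,A(\varphi',\partial_\sigma),
\]
where $\partial_\sigma$ acts on $\hat G$. Thus $\Lambda(\partial_\sigma)\hat G$ vanishes as soon as it vanishes for $\varphi=\varphi'$.

Write $\hat G(\sigma,\varphi,\varphi)=\sum G_j\sigma^j/j!$ and set $M=J+\sum G_jz^{-j-1}$. Since $G_0=-Q\gamma_2$, we get $M'=[A,M]$. So the coefficients of $\operatorname{tr}M$ and $\det M$ are differential polynomials in $Q$ with zero derivative. They equal their values at $Q=0$. Therefore
\begin{equation}\label{lax}
M'=[A,M],\qquad M^2=-1,\qquad M=J+O(z^{-1}).
\end{equation}
These conditions determine $M$ recursively. We have shown that {\it {\rm(H)} holds if and only if $\Lambda M$ is a polynomial in $z$.}

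\subsection{Proof of Proposition~\ref{P1}}

Suppose that $\Lambda M$ is a polynomial. Its coefficients solve a closed polynomial system of ordinary differential equations, so $Q$ is analytic.

Let $\psi$ span the kernel of $M-i$, with entries that are coprime polynomials in $z$ and with leading term $(iz)^n(1,i)^T$. By \eqref{lax}, $\psi'-A\psi=\lambda\psi$ for a polynomial $\lambda$. Comparing the two highest coefficients gives $\lambda=-iz$. Hence
\[
\Psi(z)=e^{iz\varphi}\psi,\qquad\tilde\Psi(z)=-\gamma_2\Psi(-z)
\]
both solve $\Psi'=A\Psi$. Uniqueness in \eqref{lax} gives $\gamma_2M(-z)\gamma_2=-M(z)$, so $M\tilde\Psi=-i\tilde\Psi$. The determinant $w(z)=\det(\Psi,\tilde\Psi)$ is an even polynomial of degree $2n$ independent of $\varphi$, and
\begin{equation}\label{proj}
\tfrac12(1-iM)=\Psi\,\det(\,\cdot\,,\tilde\Psi)/w .
\end{equation}
The entries of the numerator are coprime polynomials, so $w$ divides $\Lambda$.

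Write $\Psi=(Pe^{iz\varphi},\,i\tilde Pe^{iz\varphi})^T$ with monic differential operators $P,\tilde P$ of order $n$. The equation $\Psi'=A\Psi$ becomes
\begin{equation}\label{dar}
(\partial-Q)P=\tilde P\partial,\qquad(\partial+Q)\tilde P=P\partial .
\end{equation}
In particular, $Q$ is the logarithmic derivative of $W(\ker\tilde P)/W(\ker P)$. If $n=0$, then $Q=0$.

In case (B), let $\pm\kappa_j$ be the roots of $w$. Then $\Psi(\kappa_j)$ is a non-zero constant multiple of $\tilde\Psi(\kappa_j)$. This says that $P\sin(\kappa_j\varphi+c_j)=\tilde P\cos(\kappa_j\varphi+c_j)=0$ for some $c_j$, so $Q=Q_\chi$.

In case (A), $\Psi\equiv c(z)\tilde\Psi \pmod{z^{2n}}$. Here $c$ is independent of $\varphi$ and $c(z)c(-z)\equiv1$, so $c=\pm e^{2i\theta(z)}$ with $\theta$ odd. For the upper sign,
\[
P\sin(z\varphi-\theta)\equiv\tilde P\cos(z\varphi-\theta)\equiv0\pmod{z^{2n}} .
\]
So $Q=Q_\chi$, where $\chi$ is the coefficient of $z^{2n-1}$ in $\sin(z\varphi-\theta)$. The lower sign exchanges $P$ and $\tilde P$ and gives $-Q_\chi$.

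Conversely, given $\chi$, let $P,\tilde P$ be the monic operators whose kernels are spanned by the functions in the denominator and in the numerator of \eqref{Q}. Since $\partial$ maps each kernel into the other, \eqref{dar} holds with $Q=Q_\chi$. In case (B), $w$ vanishes at $\pm\kappa_j$. In case (A), write $\chi=C(\partial)\varphi^{2n-1}$ and factor $C$ as an even series times the exponential of an odd one. This shows that $\ker P$ arises from some $\theta$ as above, so $z^{2n}$ divides $w$. In both cases $w$ divides $\Lambda$, and \eqref{proj} defines the solution of \eqref{lax}. Exchanging $P$ and $\tilde P$ treats $-Q_\chi$. \qed

\subsection*{Proof of Theorem~\ref{T2} and Corollary~\ref{C}}

The metric is $a^2(d\eta^2-g_K)$. The metric $d\eta^2-g_K$ is induced on a section of the null cone in $\mathcal E$ on which $(u,v)$ equals $(1,\eta)$, $(\cos\eta,\sin\eta)$ or $(i\cosh\eta,\sinh\eta)$, for $K=0,1,-1$ respectively. So $(r,\varphi)=(1,\eta)$ for $K=0,1$, and $(r,\varphi)=(i,-i\eta)$ for $K=-1$. Now apply Proposition~\ref{P1}.

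In Corollary~\ref{C}, $iam$ equals $im/((1-\ell)\eta)$ or $-im/(H\eta)$. In case (A) one has $Q_\chi\sim-n/\eta$ at infinity, with equality for $\chi=\eta^{2n-1}$. \qed

\section{Identities along null lines}\label{S4}

From here until the last subsection, $q$ is holomorphic near $0$ and satisfies (H). We call $q$ {\it real} if $\bar q=\pm q$ on $\mathbb R^d$.

Use coordinates with $x^2=2x^+x^--x_\perp^2$, and put
\[
s=x^+,\qquad k=k(p)=(1,\tfrac12p^2,p),\quad p\in\C^{2N},\qquad Y=k\cdot\partial_x,\qquad \Delta=\sum_i\partial_{p_i}^2 .
\]
The squares $x_\perp^2$ and $p^2$ are Euclidean. We use the following fields:
\begin{itemize}
\item $\F$, the germs of meromorphic functions of $(x,p)$ at $0$;
\item $K_0=\ker Y\subset\F$, the functions of the null line, and $\K=K_0(s)$;
\item $R=\C(x)$, and $F$, generated over $R$ by all derivatives of $q$.
\end{itemize}
Note that $\K=K_0R(p)$, and that $\K$ is closed under $\partial_x$ and $\partial_p$. Define a scalar $f$ and a vector $g$, both vanishing at $s=0$, by $Yf=q^2$ and $Yg=\nabla q$. Put
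\[
\mathcal A=(f-\gamma(g))\gamma(k),\qquad \mathcal B=f+\gamma(g),\qquad g_i=\partial_{p_i}k\cdot g .
\]
Then $k\cdot g\equiv q \pmod{K_0}$ and $\partial_{p_j}g_i=\partial_{p_i}g_j$. The components $k\cdot g$ and $g_i$ determine $g$ modulo $k$, which is all that matters below.

If $h(k)$ is homogeneous of degree $l-N$ on $\C^d$, then
\begin{equation}\label{gjms}
(\Box_k^lh)(k(p))=(-\Delta)^l\big[h(k(p))\big].
\end{equation}
This is the observation of \cite{GJMS}. It is clear when $h$ is independent of $k^-$, and $\Box_k^l(k^2h_1)=k^2\Box_k^lh_1$ when $h_1$ has degree $l-N-2$.

\subsection{Separation of the endpoints}

\begin{lemma}\label{L1}
With matrix multiplication and the Leibniz rule understood,
\begin{equation}\label{AB}
\Delta^N\mathcal A=0\ \text{ in }\F/\K,\qquad \Delta^{N-1}(\mathcal A\otimes\mathcal B)=0\ \text{ in }(\F/\K)\otimes_\K(\F/\K).
\end{equation}
Moreover, $\Box^{N-1}q^2$ and $\nabla\Box^Nq$ belong to $\K$.
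\end{lemma}

\begin{proof}
For $k$ in a conic neighbourhood of $k(0)$, define $a_0=1$ and $2k\cdot\partial_xa_{i+1}=-La_i$, with $a_{i+1}=0$ at $s=0$. Then $a_i$ has degree $-i$ in $k$, and $e^{k\cdot x}\sum a_i$ is a formal eigenfunction of $L$ with eigenvalue $k^2$. For any $b_j(y,k)$ of degree $-j$, the formal Gaussian integral
\[
\int e^{k\cdot(x-y)+tk^2}\sum_{i,j}a_i(x,k)b_j(y,k)\,dk
\]
is annihilated by $\partial_t-L$. So its coefficients
\[
\sum_{i+j+l=n}\frac{(-\Box_k/4)^l}{l!}(a_ib_j)\Big|_{k=(y-x)/2}
\]
satisfy the recursion in \eqref{tr}. The solutions of the homogeneous $n$-th equation are the functions of degree $-n$ in $y-x$. We can therefore choose the $b_n$ successively so that these coefficients equal $U_n$. Then $b_0=1$ and $b_1=-a_1$.

Applying $D-q$ replaces $a_i$ by $\tilde a_i=\gamma(k)a_i+(D-q)a_{i-1}$. By (H), $T_N=0$ for $y=x+(s'-s)k(p)$. By \eqref{gjms}, this reads
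\begin{equation}\label{null}
\sum_{i+j+l=N+1}\frac{\Delta^l\big(\tilde a_i(x,p)\,b_j(y,p)\big)}{2^l\,l!\,(s'-s)^l}=0,
\end{equation}
where $\Delta$ acts with $x$ and $y$ fixed.

Functions that are linearly independent over $K_0$ have non-zero Wronskian in $s$. So after clearing denominators, \eqref{null} holds in $\F\otimes_{K_0}\F$. We may thus apply $\K$-linear functionals $\lambda,\lambda':\F\to\K$ to the two factors. Let $\lambda(1)=0$, which removes the terms with $i=0$. If $\lambda'(1)=1$, the highest pole at $s'=s$ comes from $(i,j,l)=(1,0,N)$. If $\lambda'(1)=0$, it comes from $(1,1,N-1)$. Since $2a_1=\mathcal B$ and $2\tilde a_1\equiv\mathcal A\pmod\K$, we obtain \eqref{AB}.

The vector part of $\mathcal A$ is $fk$. Hence $\K$ contains
\[
\Delta^N(p^2f)-2\sum p_i\Delta^N(p_if)+p^2\Delta^Nf=2N(4N-2)\Delta^{N-1}f .
\]
The bivector part gives $\Delta^N(k\wedge g)\in\K$. By \eqref{gjms}, up to sign and boundary terms in $\K$, these two functions equal
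\[
\int_{-s}^0\sigma^{2N-2}(\Box^{N-1}q^2)(x+\sigma k)\,d\sigma,\qquad \int_{-s}^0\sigma^{2N}\,k\wedge(\nabla\Box^Nq)(x+\sigma k)\,d\sigma .
\]
Apply $Y^{2N-1}$ to the first. Apply $Y^{2N+1}$ to the second and then differentiate in $p$. This proves the last assertion.
\end{proof}

\subsection{Primitives rational in the direction}

We use the classical fact that a holomorphic function which is rational in each variable separately is rational \cite[Ch.~IX]{BM}.

\begin{lemma}\label{L2}
Let $\Pi$ be $\C^d$, or a null hyperplane if $d\ge6$. Let $c(x,k)$ be a rational function of the null direction $k$ tangent to $\Pi$, with coefficients meromorphic on an open subset of $\Pi$. If $k\cdot\partial_xc=0$, then $c$ is rational in $x$.
\end{lemma}

\begin{proof}
Work near a generic $(x,k)$. Let $k_1$ be null, tangent to $\Pi$ and orthogonal to $k$, and put $H(t,\tau)=c(x+tk_1,k+\tau k_1)$. For each small $\sigma$, the function
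\[
H(t-\sigma\tau,\tau)=c(x+\sigma k+tk_1,\,k+\tau k_1)
\]
is rational in $\tau$. So $H$ is rational. The vectors $k_1$ span $k^\perp\cap T\Pi$. Hence $c(\cdot,k)$ is rational on each hyperplane $k\cdot x=\rho$ of $\Pi$, of bounded degree by Baire's theorem.

Its normalized coefficients $h(k,\rho)$ are found from finitely many $x$-derivatives of $c$ by solving a linear system. So $h(k,k\cdot x)$ is rational in $k$ for each $x$. Thus $h(k+\tau k_1,\rho)$ is rational on the lines $\rho=k\cdot x+\tau k_1\cdot x$, which form an open family. It is therefore rational in $\rho$.
\end{proof}

A differential field and the constants of any extension are linearly disjoint over its own constants. By Lemma~\ref{L2}, the $Y$-constants of $F(p)$ lie in $R(p)$. Hence {\it $F(p)$ and $\K$ are linearly disjoint over $R(p)$.} In particular,
\begin{equation}\label{rat}
\Box^{N-1}q^2\ \text{ and }\ \nabla\Box^Nq\ \text{ are rational functions of }x .
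\end{equation}

\begin{lemma}\label{L3}
There is $f^\sharp\in F(p)$ with $Yf^\sharp=q^2$. If $q$ is real, there are also $g_i^\sharp\in F(p)$ with $Yg_i^\sharp=Yg_i$.
\end{lemma}

\begin{proof}
Let $\G=F(p)K_0$. Let $\mathcal I_j$ be the span of the iterated integrals along null lines, starting at $s=0$, of length at most $j$, with holomorphic integrands and coefficients in $\G$. This space is preserved by $\partial_x$ and $\partial_p$. We claim that
\[
2^ja_j\equiv I_j:=\int V\int V\cdots\int V\pmod{\mathcal I_{j-1}} .
\]
Indeed, $\partial_-$ and $\partial_\perp$ pass under the integral signs, and $Y$ lowers the length. So modulo $\mathcal I_{j-1}$, $\Box I_j$ is a $K_0$-combination of integrals of length $j$. Integration by parts gives $\int\Box I_j\in\mathcal I_j$, and the claim follows by induction. Now \eqref{null} at $s'=0$ gives $s^{N+1}\gamma(k)I_{N+1}\in\mathcal I_N$.

We use the following theorem \cite{DDMS}. If elements of $\G$ are $K_0$-linearly independent modulo $Y\G$, then the iterated integrals of the words in them, in an extension with the same constants, are linearly independent over $\G$. It follows that
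\[
\gamma(k)\,\mu(V)^{N+1}=0
\]
for every $K_0$-linear functional $\mu$ on $\G/Y\G$. Write $\mu(V)=\alpha+\gamma(w)$. Since $k\cdot\nabla q=Yq$, we have $k\cdot w=0$. So $\alpha+\gamma(w)$ acts on the quotient of the spinor space by $\ker\gamma(k)$, and it is nilpotent there. Its eigenvalues are $\alpha\pm\sqrt{w^2}$. Thus $\alpha=w^2=0$, and so $q^2\in Y\G$.

If $q$ is real, it suffices to consider $\mu$ commuting with complex conjugation. Then $w$ is real or imaginary, null and orthogonal to $k$. So it is parallel to $k$, which gives $Yg_i\in Y\G$.

Finally, let $h\in\G$ with $Yh\in F(p)$. The ring $F(p)[K_0]$ has no proper non-zero differential ideals. The denominators of $h$ form a differential ideal, so $h$ lies in this ring. Expand $h$ in a basis of $K_0$ over the constants of $F(p)$ that contains $1$. The coefficient of $1$ is a primitive in $F(p)$.
\end{proof}

\section{Algebraicity on light cones}\label{S5}

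A {\it light cone} is a hyperplane section $\langle e,X\rangle=0$ of $\M$ with $\langle e,e\rangle=0$.

\begin{lemma}\label{L4}
Let $S=\{\psi=0\}$ be a smooth hypersurface such that $\nabla^2\psi(k,k)=0$ for all null vectors $k$ tangent to $S$. Then $S$ is locally a hyperplane section of $\M$.
\end{lemma}

\begin{proof}
On $TS$, the Hessian of $\psi$ is $\lambda$ times the metric. So $u_y(x)=d\psi_y(x-y)+\frac\lambda2(x-y)^2$ vanishes on $S$ to third order at $y$. Hence $du$ is orthogonal to $X$ and $dX$, that is, $du=\theta u+\theta'X$ with $1$-forms $\theta,\theta'$ on $S$. Differentiating gives $\theta'\wedge dX\equiv0$ modulo $u,X$. There $dX$ has rank at least $d-2\ge2$. So $\theta'=0$, and $u$ is projectively constant.
\end{proof}

\begin{proposition}\label{P2}
Let $q$ be real. Near a generic point there is a holomorphic submersion $\tau(x)$, whose level sets are light cones, such that $q$ is algebraic over the field $R'$ generated by $R$ and the meromorphic functions of $\tau$.
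\end{proposition}

If $q$ is algebraic over $R$, any null linear function $\tau$ will do. By \eqref{rat} this settles $d=4$, so let $d\ge6$. We may choose $f^\sharp$ real and $g_i^\sharp$ real or imaginary. By linear disjointness, \eqref{AB} holds in $F(p)/R(p)$ and in its tensor square over $R(p)$, with $f,g_i,k\cdot g$ replaced by $f^\sharp,g_i^\sharp,q$.

We need two facts about Clifford multiplication. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be non-zero. First, $(\alpha-\beta\gamma(\zeta))\gamma(k)\neq0$ if $k\wedge\zeta\neq0$. Second,
\begin{equation}\label{Z}
Z:=(\alpha-\beta\gamma(\zeta))\,\gamma(k)\,(\alpha'+\beta'\gamma(\zeta'))\neq0
\end{equation}
if $\zeta,\zeta'$ are null, $\zeta\cdot\zeta'\neq0$, and $k\ne0$ is orthogonal to both. Indeed, $Z$ is then $\gamma(k)$ times a non-zero element of the Clifford algebra of the plane spanned by $\zeta,\zeta'$.

\subsection{Derivatives in the direction}

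Let $E\subset F(p)/R(p)$ be the $R(p)$-span of all $p$-derivatives of $f^\sharp,g_i^\sharp,q$, filtered by order. We show that $\dim E<\infty$.

Otherwise, the Nullstellensatz gives a vector $\eta\neq0$ over $\overline{R(p)}$ and a non-zero linear functional $\mu$ on $\operatorname{gr}E$ with $\mu\partial_{p_i}=\eta_i\mu$. We have $\mu(q)=0$. Since $\partial_{p_j}g_i=\partial_{p_i}g_j$, we also have $\mu(g_i^\sharp)=\beta\eta_i$ for some $\beta$. Thus $\mu(\mathcal B)=\alpha+\beta\gamma(\zeta)$, where $\zeta=-\sum\eta_i\partial_{p_i}k$.

The leading terms of \eqref{AB} give $\sum\eta_i^2=0$. For a second such vector $\eta'$ they give $(\sum\eta_i\eta_i')^{N-1}Z=0$. By \eqref{Z}, $\sum\eta_i\eta_i'=0$. Now $\overline{R(p)}$ is the complexification of a real closure of $\mathbb R(x,p)$, and $E$ is stable under conjugation. So we may take $\eta'=\bar\eta$, a contradiction.

Consequently $f^\sharp$ and $g_i^\sharp$ satisfy linear differential equations over $R(p)$ in each $p_j$. Their poles lie among the singularities of these equations, so they have a common denominator in $R[p]$.

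\subsection{Derivatives in the point}

Let $\mathcal C\subset F/R$ be the $R$-span of all $x$-derivatives of $q$ and of the coefficients of the numerators of $f^\sharp,g^\sharp_i$, filtered by order. Call $\zeta\neq0$ {\it characteristic} if there is a non-zero functional $\mu$ on $\operatorname{gr}\mathcal C$ with $\mu\nabla=\zeta\mu$. Let $\mu$ act on $f^\sharp,g^\sharp_i$ through these coefficients, and put $\beta=\mu(q)$. The equations $Yf^\sharp=q^2$ and $Yg_i^\sharp=\partial_{p_i}k\cdot\nabla q$ give
\begin{equation}\label{sym}
\mu(f^\sharp)=\frac{\alpha}{k\cdot\zeta},\qquad\mu(g_i^\sharp)=\frac{\beta\,\partial_{p_i}k\cdot\zeta}{k\cdot\zeta},\qquad(\alpha,\beta)\ne0,
\end{equation}
with $\alpha$ independent of $p$. For two characteristic vectors, \eqref{AB} and \eqref{gjms} give on the null cone
\[
\Box_k^N\,\frac{(\alpha-\beta\gamma(\zeta))\gamma(k)}{k\cdot\zeta}=0,\qquad \Box_k^{N-1}\frac{Z}{(k\cdot\zeta)(k\cdot\zeta')}=0 .
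\]
The highest pole in the first equation gives $\zeta^2=0$. Multiply the second by $(k\cdot\zeta)^N(k\cdot\zeta')^N$ and take a null $k$ orthogonal to $\zeta,\zeta'$. This gives $(\zeta\cdot\zeta')^{N-1}Z=0$, so $\zeta\cdot\zeta'=0$ by \eqref{Z}.

The characteristic vectors thus span a totally null space that is stable under conjugation. In Lorentzian signature such a space has dimension at most one. There are two cases.

\medskip\noindent{\it Case 1. The derivatives of $q$ span a finite-dimensional space over $R$.} We take for $\tau$ a null linear function.

\medskip\noindent{\it Case 2. They do not.} Then there is exactly one characteristic direction $\xi(x)$, and it is rational by Galois invariance. It depends only on $q$, so we may choose the coordinates so that $\rho=k(p)\cdot\xi$ is non-constant in $p$. Since $d\ge6$, $\rho$ is irreducible.

The ideal of a characteristic variety is closed under Poisson brackets \cite{Ga}. So the distribution $\xi^\perp$ is integrable, with leaves $\tau=\text{const}$. By \eqref{sym}, one of $f^\sharp,g_i^\sharp$ has a pole along $\rho=0$, while its $Y$-derivative has none. So $Y$ is tangent to $\rho=0$, which means that null lines tangent to a leaf stay in it. By Lemma~\ref{L4}, the leaves are light cones $\langle e(\tau),X\rangle=0$. In particular, $R'$ is a differential field.

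Let $h$ be one of $f^\sharp,g_i^\sharp$, with a pole of order $n$ along $\rho=0$. We show that its polar part is defined over $R'$. On the space of null lines choose a rational local equation $\tilde\rho$ of this hypersurface, and a rational vector field $\nu$, generically regular along it, with $\nu\tilde\rho=1$. Extend $\nu$ by $\nu s=0$. For $j<n$, the restriction of $\nu^j(\tilde\rho^{\,n}h)$ to $\rho=0$ is annihilated by $Y$.

A light cone is conformal to a null hyperplane. By Lemma~\ref{L2}, these restrictions are rational on the leaves. By Baire's theorem and Cramer's rule they are defined over $R'$. Subtracting them successively, we find $\pi\in R'(p)$ such that $h-\pi$ has no pole along $\rho=0$.

Suppose that the derivatives of $q$ span an infinite-dimensional space over $R'$. Then the $R'$-span of $\mathcal C$ modulo $R'$ has a characteristic vector, which must be a multiple of $\xi$. Its functional $\mu$ is $R'$-linear and kills $1$. So $\mu(h)=\mu(h-\pi)$ has no pole along $\rho=0$ for any of our $h$. This contradicts \eqref{sym}.

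\subsection{Proof of Proposition~\ref{P2}}

In both cases the derivatives of $q$ span a finite-dimensional space over $R'$. Suppose that $q$ is transcendental over $R'$. Choose a non-archimedean absolute value, trivial on $R'$, with $|q|>1$. Then $C=\max_\alpha|\partial^\alpha q|$ is finite and $C>1$.

The Taylor series $\sum\partial^\alpha q\,h^\alpha/\alpha!$ satisfies \eqref{pde} in the variable $h$. Its Gauss norm is $C$, its derivatives have norm at most $C$, and its $(2N+1)$-st power has norm $C^{2N+1}$. Hence $C^{2N+1}\le C^{2N-1}$, a contradiction. \qed

\section{The poles of the mass}\label{S6}

\begin{proposition}\label{P3}
Let $q$ be algebraic over a field $R'$ as in Proposition~\ref{P2}. Then there are pairwise non-proportional $\ell_j\in\mathcal E$ with $\langle\ell_j,\ell_j\rangle\neq0$ such that
\begin{equation}\label{poles}
q=\sum_j\frac1{\ell_j},\qquad q^2=\sum_j\frac1{\ell_j^2}.
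\end{equation}
\end{proposition}

\begin{proof}
The minimal polynomial of $q$ defines a finitely-valued function on
\[
\tilde\M=\{(\tau,X):X\in\M,\ \langle e(\tau),X\rangle=0\},
\]
where $\tau$ ranges over a disc. The projection $\tilde\M\to\M$ is locally biholomorphic off the {\it focal divisor} $\langle e'(\tau),X\rangle=0$. The branches of $q$ are conjugate over the differential field $R'$. So they all satisfy (H), they give the same functions \eqref{rat}, and each has a primitive $f^\sharp$ as in Lemma~\ref{L3}.

Take a generic projective null line $l$ in a generic cone $\tau=\text{const}$. The cone minus its vertex is a homogeneous space. So $l$ meets the focal divisor and the singular divisors of $q$ transversally, at generic points. Near these points the branches of $q$ are convergent Puiseux series.

If $s$ is an affine parameter on $l$, then $q^2ds$ is independent of the conformal chart up to a constant factor. It is a meromorphic differential on a finite cover $\tilde l$ of $l$ on which all branches are single-valued. {\it All its periods vanish.} Indeed, on generic nearby null lines it has the primitive $f^\sharp$, and periods are continuous.

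We shall use a consequence of \eqref{pde}. Suppose that under a family of changes of coordinates, as $\lambda\to0$, the metric times $\lambda^{-2}$ has a non-degenerate limit and $\lambda^{-c}q$ has a non-zero limit. Then $c\ge-1$, because otherwise the left side of \eqref{pde} dominates. We now examine the singular points of $l$.

\medskip\noindent{\it (i) A non-null hypersurface $\psi=0$.} Ordinary dilation gives $q=O(\psi^{-1})$. By \eqref{rat}, the difference of two branches of $q^2$ is annihilated by $\Box^{N-1}$. Its first term $\psi^\beta$ with $\beta\notin\{0,1,2,\dots\}$ could not cancel in this equation. So the difference is holomorphic.

\medskip\noindent{\it (ii) A null hypersurface $\psi=0$.} Take coordinates $(\psi,z,x')$ with $\partial_z$ along its generators, and use the Penrose rescaling $(\lambda^2\psi,z,\lambda x')$. This gives $q^2=O(\psi^{-1})$. So $q^2ds$ has at most a simple pole on $\tilde l$.

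\medskip\noindent{\it (iii) The focal point, when the vectors $e(\tau)$ span a plane.} This plane is totally null. In a suitable chart $\tau=w_1/w_2$, after reparametrization, and the metric is $2dw_1dz_1+2dw_2dz_2+dx'^2$. The rescaling $(\lambda^2w,z,\lambda x')$ gives $q^2=O(w_2^{-1})$. Again the pole is at most simple.

\medskip\noindent{\it (iv) The focal point in the remaining case.} Here $d\ge6$ and $\langle e'',X\rangle\neq0$ at the point. So $\tilde\M\to\M$ is a fold over a null hypersurface $\psi=0$, and $\psi|_l$ has a double zero. By (ii), $q^2=c\,\psi^\beta+\cdots$ with $c\ne0$ and $\beta\ge-1$.

If $\beta=-1$, transversal null lines have a non-zero residue. If $-1<\beta<0$, take nearby null lines on which $\psi$ is $s^2-\varepsilon$ times a unit. The Pochhammer contour around $\pm\sqrt\varepsilon$ closes on the local cyclic cover. Its period is asymptotic to a non-zero multiple of
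\[
\varepsilon^{\beta+1/2}(1-e^{2\pi i\beta})^2\int_{-1}^1(1-s^2)^\beta ds\ne0 .
\]
Both cases contradict the existence of $f^\sharp$. So $q^2$ is bounded.

\medskip
The difference of two branches of $q^2ds$ therefore has at most simple poles and no periods on the compact curve $\tilde l$. So it vanishes. Hence $q^2$ is single-valued. As $q^2ds$ has no residues, it has poles only of type (i).

At such a pole write $q^2=H/\psi^2$ with $H$ holomorphic. The vanishing of the residue along every null direction $k$ says that
\[
(k\cdot\partial\psi)(k\cdot\partial H)=H\,\nabla^2\psi(k,k)\qquad\text{on }\psi=0 .
\]
If $H$ vanished on $\psi=0$, so would $dH$, and there would be no pole. So Lemma~\ref{L4} applies, and we may take $\psi\in\mathcal E$. The right side then vanishes, and $dH=0$ on $\psi=0$. Thus $q^2-\ell_j^{-2}$ is holomorphic there, for a constant multiple $\ell_j$ of $\psi$. The differential $(q^2-\sum\ell_j^{-2})ds$ is holomorphic on $l$, hence zero. These lines fill an open set, which proves the second formula in \eqref{poles}.

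Suppose $q\neq0$. Then $\nabla\Box^Nq$ is $q$ times a rational vector. It is non-zero, because $q$ has a simple pole on a non-null hypersurface. By \eqref{rat}, $q$ is rational. For a suitable choice of the signs of the $\ell_j$, the function $q-\sum1/\ell_j$ has no poles on $\M$. It has degree $-1$, so it is zero.
\end{proof}

\subsection{A lemma of Sylvester--Gallai type}

Given pairwise non-proportional linear forms $\ell_j$, call a {\it block} the set of all indices of the forms that lie in the plane spanned by two of them. The hypothesis below forces every block to have at least three elements. Kelly's theorem \cite{K} then bounds the dimension of the span by three. We need the bound two, and we prove it directly.

\begin{lemma}\label{SG}
If $(\sum_{j\in P}1/\ell_j)^2=\sum_{j\in P}1/\ell_j^2$ for every block $P$, then the complex linear forms $\ell_j$ span a space of dimension at most two.
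\end{lemma}

\begin{proof}
Evaluate $y_j=1/\ell_j$ at a generic point. For a set $I$ of indices put $a_I=\sum_I|y_j|^2$ and $b_I=|\sum_Iy_j^2|$, and write $a,b$ for the full set. Each pair of indices lies in exactly one block, so the hypothesis holds for the full set too. For the full set and for each block we therefore have
\[
a_I-b_I=-\sum_{i\neq j\in I}y_i\bar y_j,\qquad a_I^2-b_I^2=\sum_{i\ne j\in I}\big(|y_iy_j|^2-y_i^2\bar y_j^2\big).
\]
Hence $a-b=\sum_P(a_P-b_P)$ and $a^2-b^2=\sum_P(a_P^2-b_P^2)$. It follows that
\[
\sum_P(a_P-b_P)(a+b-a_P-b_P)=0 .
\]
Both factors are non-negative by the triangle inequality. The first vanishes only if all ratios $y_i^2/y_j^2$ with $i,j\in P$ are real. The second vanishes only if $y_j^{-2}\sum_Py_i^2$ is real for all $j\notin P$.

If the span has dimension greater than two, every block is a proper subset. The ratios in question are non-constant rational functions, so they are not real at a generic point. Then every term of the sum is positive, a contradiction.
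\end{proof}

\subsection*{Proof of Theorem~\ref{T1}}

{\it Sufficiency.} In case (B), the shift $\varphi\mapsto\varphi+\pi$ exchanges the two Wronskians in \eqref{Q} up to constants, so it changes the sign of $Q_\chi$. Hence $Q_\chi/r$ is rational in $u,v$, as it plainly is in case (A). Huygens' principle follows from Proposition~\ref{P1}.

\medskip\noindent{\it Necessity for analytic masses.} Propositions~\ref{P2} and~\ref{P3} give \eqref{poles}. Comparing its two formulas shows that $\sum_{i\neq j}1/\ell_i=0$ on the smooth quadric $\M\cap\{\ell_j=0\}$. Different blocks through $j$ have their poles on different divisors of this quadric, so the contribution of each block vanishes.

Therefore $(\sum_P1/\ell_i)^2-\sum_P1/\ell_i^2$ is a function of two variables with no poles and of degree $-2$. So it is zero. By Lemma~\ref{SG}, the $\ell_j$ lie in a plane. Unless $q=0$, this plane contains a non-null vector, so it has a basis $u,v$ of type (A) or (B). Then $q=Q(\varphi)/r$, and Proposition~\ref{P1} gives \eqref{list}. Note that the degrees of these rational functions are bounded by a constant $C$ depending only on $d$.

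\medskip\noindent{\it Necessity for smooth masses.} On a dense open set, either $q$ or $iq$ is locally real. Consider the ideal of real differential polynomials that vanish on this function over a given open subset. Radical differential ideals satisfy the ascending chain condition. So every such subset contains a smaller one on which the ideal does not grow under further restriction, and the ideal is then prime.

At a point where the initials and separants of a characteristic set do not vanish, Riquier's theorem gives a real-analytic zero of this ideal that agrees with our function to any prescribed order \cite[Ch.~VIII, IX]{R}. This yields analytic solutions of (H), and they are rational of degree at most $C$.

Let $W_x$ be the space of pairs of polynomials $(A,B)$ of degree at most $C$ such that $Aq-B$ is flat at $x$. We have shown that $W_x\neq0$ on a dense set. By compactness, $W_x\ne0$ everywhere.

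On the open set where $\dim W_x$ is minimal, the $W_x$ form a smooth bundle. The derivative of a section is again a section, so $W_x$ is locally constant. Hence $q$ is a rational function $B/A$ on each component of this set. At a boundary point of a component, the Taylor series of $q$ is still $B/A$, so $W_x$ is unchanged there. The component is therefore the whole domain. So $q$ is rational, and the analytic case applies. \qed

\end{document}
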